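\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mm}{\overline{\mathcal{M}}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The number of equations needed to write down the general curve of genus $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines, up to a subpolynomial factor, how many equations the parameters in a family of general curves of genus $g$ have to satisfy. We prove two statements: that the number of quadratic equations is at least of order $g\log g$, however many parameters are allowed, and that $g^{1+o(1)}$ bilinear equations are enough. The first follows from a general inequality for the canonical volume of a variety dominated by the solutions of a polynomial system. For the second we write down an explicit system and identify one of its components by a tangent space calculation. We work over $\CC$ throughout.

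Severi conjectured that the general curve of any genus belongs to a family depending on \emph{free} parameters, that is, that $\cM_g$ is unirational. This is so for $g\leq 14$ (cf. \cite{V} and the references there). It fails for $g\geq 24$, since by the work of Harris, Mumford and Eisenbud $\cM_g$ is then of general type (cf. \cite{HM}, \cite{EH}, and \cite{FJP}, \cite{F2} for some lower genera). In large genus the parameters must therefore be subject to relations, and one would like to know how many. Every variety being birational to a hypersurface, the question has content only if the degree of the relations is taken into account.

We say that polynomials $f_1,\ldots,f_s$ on an affine space $\Aff^N$ form a \emph{presentation} of an irreducible variety $X$ if some irreducible component of their common zero set admits a dominant rational map to $X$. For $e\geq 2$ we set
$$q_e(X):=\min\{s: X \mbox{ has a presentation by } s \mbox{ polynomials of degree} \leq e\},$$
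and $q(X):=q_2(X)$. Nothing is assumed about the number $N$ of unknowns or about the map to $X$, and the component may be non-reduced or of excess dimension. Thus $q(X)$ is a birational invariant which vanishes precisely when $X$ is unirational.

That $\cM_g$ is of general type gives only a linear lower bound for $q(\cM_g)$ (see Remark \ref{linear}). In the other direction, the classical description of the general curve as a nodal plane curve imposes equations for each node, and the number of nodes is quadratic in $g$. Our main result shows that neither estimate has the right order.

\begin{theorem}\label{main}
As $g\to\infty$ we have
$$\bigl(2-o(1)\bigr)\,g\log_2 g\ \leq\ q(\cM_g)\ \leq\ g\cdot\exp\Bigl(\bigl(\sqrt2+o(1)\bigr)\sqrt{\log g\,\log\log g}\Bigr).$$
In particular $q(\cM_g)=g^{1+o(1)}$, while $q(\cM_g)/g\to\infty$.
\end{theorem}

The lower bound is a special case of an estimate which is uniform in the degree. For equations of logarithmic degree, we can match it up to a power of $\log g$.

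\begin{theorem}\label{degree}
\emph{(a)} There is a constant $C$ such that for all $g\geq 56$ and all $e\geq 2$,
$$q_e(\cM_g)\ \geq\ \frac{g}{\log e}\bigl(2\log g-3\log\log g-C\bigr)-3g.$$
\emph{(b)} For $g$ sufficiently large and $e=\lfloor\log_2 g\rfloor$, we have $q_e(\cM_g)\leq g(\log_2 g)^3$.
\end{theorem}

By (a), a presentation of $\cM_g$ with $O(g)$ equations must involve degrees as large as a positive power of $g$. To explain where this comes from, we denote by $P_m(X)$ the plurigenera of a smooth projective model of an $n$-dimensional variety $X$, and by $\vol(X):=\limsup_m n!\,P_m(X)/m^n$ its canonical volume. In \S2 we establish the following inequality.

\begin{theorem}\label{volume}
Let $X$ be a variety of general type of dimension $n\geq 1$ having a presentation by $s$ polynomials of degree at most $e$. Then $s(e-1)>n+1$ and
$$\vol(X)\leq e^s\bigl(s(e-1)-n-1\bigr)^n.$$
\end{theorem}

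This is a birational analogue of Strassen's degree bound in algebraic complexity theory \cite{St}. The degree of a projective model says nothing about the varieties dominating it, so we use plurigenera instead, with Takayama's semicontinuity theorem \cite{T} in the place of B\'ezout's theorem. In \S3 we apply the inequality to $\cM_g$, whose volume is at least $g^{5g}\exp(-O(g))$ as a consequence of the known growth of Weil--Petersson volumes. When $s$ is close to linear in $g$, the last factor in Theorem \ref{volume} accounts for about $g^{3g}$, and the remaining $g^{2g}$ has to come from $e^s$.

The upper bounds are proved in \S4. The system behind Theorem \ref{main} is easy to describe. Let $S_j$ be the space of forms of degree $j$ on $\PP^r$.

\begin{theorem}\label{system}
Let $g\geq 2$, $r\geq 5$ and $k\geq 3$ be integers satisfying
\begin{equation}\label{num}
\binom{k-1+r}{r}\geq (k-1)(g+r),
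\end{equation}
and set $b:=rk-r-1$. Then the bilinear equations
$$\mu(MP_j)=0,\qquad 1\leq j\leq r,\quad M \mbox{ a monomial of degree } 2b-k,$$
in the unknowns $P_1,\ldots,P_r\in S_k$ and $\mu\in S_{2b}^\vee$, form a presentation of $\cM_g$.
\end{theorem}

Finding quantitative forms of the Harris--Mumford theorem is an old problem; see the introduction to \cite{F1}, and \cite{BDELU} for measures of irrationality in general. The closest result known to us is due to Farkas \cite{F1}, who shows that a curve passing through a general point of $\mm_g$ has genus at least $(1-o(1))g$. It relies on the theorem of Bakker and Grushevsky \cite{BG} on the slope of $\mm_g$, whose proof also draws on the asymptotics of Weil--Petersson volumes. We have not found the invariants $q_e$ in the literature. The idea of describing a curve economically by relations of low degree among several functions comes from the work of Couveignes \cite{Co}, and in the case of number fields from that of Ellenberg and Venkatesh \cite{EV}. There the aim is to bound the size of the coefficients, whereas here we must also find few equations which these coefficients satisfy and which force the curve to persist.

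Two consequences are given in \S5. The bounds of Theorem \ref{main} hold also for the number of multiplications needed to evaluate a presentation of $\cM_g$, and a hypersurface dominating $\cM_g$ has degree at least a constant times $g^{5/3}$. We have not been able to find the exact order of $q(\cM_g)$ between the two bounds.

\section{The canonical volume and the number of equations}

We shall use the lower semicontinuity of plurigenera in the following form.

\begin{theorem}[Takayama \cite{T}]\label{tak}
Let $\mathcal X\to B$ be a surjective projective morphism with connected fibres from a smooth variety to a smooth curve. If $X_0$ is an irreducible component of a fibre, with its reduced structure, and $X_t$ is a general fibre, then $P_m(X_0)\leq P_m(X_t)$ for all $m\geq 1$.
\end{theorem}

Recall also that $P_m(X)\leq P_m(X')$ whenever there is a dominant, generically finite rational map $X'\dashrightarrow X$.

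\begin{proof}[Proof of Theorem \ref{volume}]
Let $Y$ be a component of the zero set $V(f)\subset\Aff^N$ of $f_1,\ldots,f_s$, and let $\phi:Y\dashrightarrow X$ be dominant. The codimension $c$ of $Y$ is at most $s$, and it is positive because $X$ is not unirational.

We first reduce to the case of a generically finite map. Choose a smooth point $y$ of the variety $Y$, lying on no other component of $V(f)$, at which $\phi$ is a smooth morphism to the smooth locus of $X$. A general affine subspace $\Lambda\cong\Aff^{n+c}$ through $y$ meets $Y$ transversally at $y$, and $d\phi$ is an isomorphism on $T_yY\cap T_y\Lambda$. The component $Y'$ of $Y\cap\Lambda$ through $y$ therefore has dimension $n$, dominates $X$, and is a component of $V(f)\cap\Lambda$.

Let $h_1,\ldots,h_c$ be general linear combinations of the restrictions of the $f_j$ to $\Lambda$. Away from $V(f)$ their common zero set $V(h)$ has dimension at most $n$. A component of $V(h)$ containing $Y'$ thus either lies in $V(f)$ or has dimension at most $n$, and in both cases it equals $Y'$. We homogenize each $h_i$ to a form $F_i$ of degree exactly $e$. The closure $\overline{Y'}$ is then an $n$-dimensional component of $V(F_1,\ldots,F_c)\subset\PP^{n+c}$.

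Next we choose forms $G_1,\ldots,G_c$ of degree $e$ defining a smooth complete intersection, and consider
$$\mathcal Z:=\{F_1+tG_1=\cdots=F_c+tG_c=0\}\subset\PP^{n+c}\times\Aff^1.$$
For general $t$ the fibre $Z_t$ is a smooth complete intersection of dimension $n\geq 1$, hence irreducible. Let $\mathcal Z'$ be a component of $\mathcal Z$ containing $\overline{Y'}\times\{0\}$. Since $\dim\mathcal Z'\geq n+1$ and $\overline{Y'}$ is a component of $Z_0$, the variety $\mathcal Z'$ does not lie in $Z_0$. It follows that $\mathcal Z'$ dominates $\Aff^1$, that its general fibre is $Z_t$, and that $\overline{Y'}$ is a component of its fibre over $0$.

We take a projective resolution $\mathcal X\to\mathcal Z'$ which is an isomorphism over the smooth locus. Some component $X_0$ of the fibre of $\mathcal X$ over $0$ maps onto $\overline{Y'}$, and it has dimension $n$. By Theorem \ref{tak},
$$P_m(X)\leq P_m(Y')\leq P_m(X_0)\leq P_m(Z_t)\quad\mbox{for all } m\geq 1.$$
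Now $Z_t$ has degree $e^c$ and canonical bundle $\OO(c(e-1)-n-1)$. As $X$ is of general type, we obtain $c(e-1)>n+1$ and $\vol(X)\leq e^c(c(e-1)-n-1)^n$. Since $c\leq s$, the theorem follows.
\end{proof}

\begin{remark}\label{linear}
The first assertion of Theorem \ref{volume} gives $q(X)\geq n+2$ for every $X$ of general type, hence $q(\cM_g)\geq 3g-1$ for $g\geq 24$. Nothing more can be deduced from the Kodaira dimension alone, because equality holds for a smooth intersection of $n+2$ quadrics in $\PP^{2n+2}$.
\end{remark}

\section{The lower bound for $\cM_g$}

On $\mm_g$ we use the standard classes $\lambda,\delta_0,\ldots,\delta_{[g/2]}$, and we write $\delta:=\sum_i\delta_i$. The class $\kappa:=12\lambda-\delta$ is ample (cf. \cite{CH}). In this section $n:=3g-3$. The next estimate is a direct combination of known results.

\begin{proposition}\label{volmg}
There is a constant $C_0$ such that for all $g\geq 56$,
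$$\log\vol(\cM_g)\geq 5g\log g-C_0\,g.$$
\end{proposition}

\begin{proof}
By \cite{HM}, Theorems 1 and 2, for $g\geq 4$ the pluricanonical forms on the smooth locus of $\mm_g$ extend to a desingularization, and
$$K_{\mm_g}\equiv 13\lambda-2\delta-\delta_1.$$
Thus $\vol(\cM_g)$ is the volume of this class.

For $g\geq 56$ there is an effective $\mathbb Q$-divisor $D\equiv a\lambda-\delta_0-\sum_{i\geq 1}c_i\delta_i$ with $a\leq 25/4$ and all $c_i\geq 2$. Indeed, by \cite{EH}, Theorems 1 and 2, for odd $g$ a multiple of a Brill--Noether divisor has
$$a=6+\frac{12}{g+1},\qquad c_i=\frac{6i(g-i)}{g+1},$$
while for $g=2h$ a multiple of the Petri divisor has
$$a=\frac{6h^2+13h+1}{h(h+1)},\qquad c_i\geq c_1=\frac{(2h-1)(3h+1)}{h(h+1)}.$$
In the identity
$$K_{\mm_g}-\frac{\kappa}{12}-\frac{23}{12}D\equiv\Bigl(12-\frac{23a}{12}\Bigr)\lambda+\frac{23c_1-35}{12}\,\delta_1+\frac{23}{12}\sum_{i\geq 2}(c_i-1)\delta_i$$
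all coefficients on the right are nonnegative. Since a multiple of $\lambda$ is effective, so is a multiple of $K_{\mm_g}-\kappa/12$, and therefore $\vol(\cM_g)\geq 12^{-n}\kappa^n$.

The Weil--Petersson volume of $\cM_g$ equals $V_g=(2\pi^2)^n\kappa^n/n!$ (cf. \cite{W}). Mirzakhani and Zograf (\cite{MZ}, Theorem 1.2) show that the ratio
$$\frac{V_g\sqrt g}{(2g-3)!\,(4\pi^2)^{2g-3}}$$
has a finite positive limit; the earlier estimates of Schumacher and Trapani \cite{ST} would also suffice here. Stirling's formula now gives $\log\kappa^n=5g\log g+O(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree} (a)]
Write $s:=q_e(\cM_g)=ug$. We may assume that $u\leq 2\log g/\log e$, for otherwise there is nothing to prove. In particular $u\leq 3\log g$. Theorem \ref{volume} and Proposition \ref{volmg} give
$$5g\log g-C_0\,g\leq s\log e+3g\log(se).$$
Dividing by $g$, we find that
$$u\log e\geq 2\log g-3\log u-3\log e-C_0,$$
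and the statement follows, with $C:=|C_0|+3\log 3$.
\end{proof}

The case $e=2$ is the lower bound in Theorem \ref{main}.

\section{Two presentations of $\cM_g$}

We fix integers $g,r,k$ as in Theorem \ref{system} and set
$$d:=g+r,\qquad a:=(r-1)k-r-1,\qquad b=a+k.$$
Note that $a>0$. Our plan is to record a curve $C\subset\PP^r$ by means of only $r$ forms of degree $k$ vanishing on it, and to show that a single syzygy among them controls the deformations in which the curve survives.

\subsection*{Curves cut out by $r$ forms.}
The smooth, connected, nondegenerate curves $C\subset\PP^r$ of genus $g$ and degree $d$ with $H^1(\OO_C(1))=0$ form an irreducible open subset of the Hilbert scheme, which dominates $\cM_g$. It is smooth of dimension $h^0(N_C)$, since $H^1(N_C)=0$. By the maximal rank theorem for nonspecial curves, due to Ballico and Ellia \cite{BE} (see also \cite{L}), for a general such $C$ each restriction map $S_j\to H^0(\OO_C(j))$ is injective or surjective. In view of (\ref{num}), there is a dense open subset $\cH$ on which $H^1(\cI_C(k-1))=0$.

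For $C\in\cH$ we also have $H^2(\cI_C(k-2))=H^1(\OO_C(k-2))=0$, and $H^i(\cI_C(k-i))=0$ for $i\geq 3$. Hence $\cI_C$ is $k$-regular, so $\cI_C(k)$ is globally generated and $H^1(\cI_C(k))=0$. The pairs $(C,P)$, with $C\in\cH$ and $P=(P_1,\ldots,P_r)\in H^0(\cI_C(k))^{\oplus r}$, thus form a vector bundle over $\cH$. For a given $C$ and general $P$ the following hold:
\begin{enumerate}
\item[(i)] The forms $P_1,\ldots,P_{r-1}$ define a complete intersection curve $\Gamma$, which is reduced at the generic point of $C$.
\item[(ii)] The zero set of $P_1,\ldots,P_r$ is the union of $C$ and a finite set.
\item[(iii)] The map $dP:N_C\to\OO_C(k)^{\oplus r}$ is injective on every fibre.
\end{enumerate}
Indeed, $H^0(\cI_C(k))$ has no base points outside $C$ and it generates the bundle $N_C^\vee(k)$, of rank $r-1$. So $r-1$ general elements generate this bundle generically, and $r$ general elements generate it outside a locus of codimension $2$, that is, at every point of $C$.

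We let $\cP$ be a dense open set of pairs $(C,P)$ on which (i)--(iii) hold, and on which the subspace $(P)_{2b}:=\sum_jS_{2b-k}P_j$ of $S_{2b}$ has constant codimension $h$. Then $\cP$ is irreducible, it dominates $\cM_g$, and
\begin{equation}\label{dimP}
\dim\cP=h^0(N_C)+r\,h^0(\cI_C(k)).
\end{equation}
By (ii), a point $(C,P)\in\cP$ is determined by $P$.

\begin{lemma}\label{syzygy}
For each $(C,P)\in\cP$ there exist $A_1,\ldots,A_r\in S_a$ such that $\sum_jA_jP_j=0$, and such that the space
$$T:=\Bigl\{(Q_1,\ldots,Q_r)\in S_k^{\oplus r}:\ \sum_jA_jQ_j \mbox{ vanishes on } C\Bigr\}$$
has dimension at most $\dim\cP$.
\end{lemma}

\begin{proof}
We obtain the syzygy from the basic duality of liaison theory (cf. \cite{PS}). The complete intersection $\Gamma$ has $\omega_\Gamma=\OO_\Gamma(a)$, and
$$\omega_C=\mathcal Hom_{\OO_\Gamma}(\OO_C,\omega_\Gamma)$$
is the subsheaf of $\OO_\Gamma(a)$ annihilated by $\cI_C$. As $\Gamma$ is arithmetically Cohen--Macaulay, a nonzero section of $\omega_C$ lifts to a form $A_r\in S_a$. By (i), the schemes $\Gamma$ and $C$ agree at the generic point of $C$, so $A_r$ does not vanish identically on $C$. The product $A_rP_r$ vanishes on the scheme $\Gamma$, whose homogeneous ideal is $(P_1,\ldots,P_{r-1})$. This gives a relation $\sum_jA_jP_j=0$ with $A_j\in S_a$.

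Differentiating it along $C$, we see that
$$0\longrightarrow N_C\stackrel{dP}{\longrightarrow}\OO_C(k)^{\oplus r}\stackrel{A}{\longrightarrow}\OO_C(b)$$
is a complex, where $A:=(A_1,\ldots,A_r)$. By (iii) the cokernel of $dP$ is a line bundle. The map from it to $\OO_C(b)$ induced by $A$ is nonzero, hence injective as a map of sheaves, and the complex is exact. Restriction to $C$ therefore gives an exact sequence
$$0\longrightarrow H^0(\cI_C(k))^{\oplus r}\longrightarrow T\longrightarrow H^0(N_C),$$
and we conclude by (\ref{dimP}).
\end{proof}

Components will be recognized in the following way.

\begin{lemma}\label{component}
Let $\cY\to Z$ be an injective morphism from an irreducible variety to a scheme of finite type. If $\dim T_zZ\leq\dim\cY$ at some point $z$ of the image, then the closure of the image is an irreducible component of $Z$, birational to $\cY$.
\end{lemma}

\begin{proof}
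In characteristic zero an injective morphism is birational onto the closure $Y$ of its image. A component of $Z$ containing $Y$ passes through $z$, so its dimension is at most $\dim T_zZ\leq\dim Y$.
\end{proof}

\subsection*{The bilinear system.}
Here the curve is detected by a linear functional apolar to its equations. For the use of apolarity in relating Hilbert schemes to spaces of forms, see \cite{IK}.

\begin{proof}[Proof of Theorem \ref{system}]
Let $Z\subset S_k^{\oplus r}\times S_{2b}^\vee$ be the scheme defined by the equations in the statement, and set
$$\cY:=\{(C,P,\mu): (C,P)\in\cP,\ \mu \mbox{ vanishes on } (P)_{2b}\}.$$
This is a vector bundle of rank $h$ over $\cP$. It dominates $\cM_g$, and forgetting $C$ gives an injective morphism $\cY\to Z$. By Lemma \ref{component} it suffices to find one point of the image at which the tangent space to $Z$ has dimension at most $\dim\cP+h$.

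We fix $(C,P)\in\cP$ and forms $A_j$ as in Lemma \ref{syzygy}. Choose points $z_1,\ldots,z_w$ on the affine cone over $C$ such that the evaluations at these points form a basis of the dual of $S_b/H^0(\cI_C(b))$. We define $\mu\in S_{2b}^\vee$ by
$$\mu(F):=F(z_1)+\cdots+F(z_w).$$
Then $(C,P,\mu)\in\cY$. By construction, the pairing $(R,R')\mapsto\mu(RR')$ on $S_b/H^0(\cI_C(b))$ is nondegenerate.

A tangent vector to $Z$ at $(P,\mu)$ is a pair $(Q,\nu)\in S_k^{\oplus r}\times S_{2b}^\vee$ such that
\begin{equation}\label{tangent}
\mu(MQ_j)+\nu(MP_j)=0\quad\mbox{for all } j \mbox{ and all } M\in S_{2b-k}.
\end{equation}
For $R\in S_b$, the form $RA_j$ has degree $b+a=2b-k$. We take $M=RA_j$ in the $j$-th equation and sum over $j$. The terms involving $\nu$ cancel because $\sum_jA_jP_j=0$, and we are left with
$$\mu\Bigl(R\cdot\sum_jA_jQ_j\Bigr)=0\quad\mbox{for all } R\in S_b.$$
Thus $\sum_jA_jQ_j$ vanishes on $C$, that is, $Q\in T$. When $Q=0$, the equations (\ref{tangent}) say that $\nu$ vanishes on $(P)_{2b}$. Consequently
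$$\dim T_{(P,\mu)}Z\leq\dim T+h\leq\dim\cP+h,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the upper bound remains. We set $\ell:=\log g$ and
$$r:=\Bigl\lceil\sqrt{2\ell/\log\ell}\,\Bigr\rceil,\qquad x:=r\,(rd)^{1/(r-1)},\qquad k:=\lceil x\rceil+1.$$
For large $g$ we have $5\leq r\leq g$ and $3\leq k\leq 2x$. Condition (\ref{num}) holds, since
$$\binom{k-1+r}{r}\geq\Bigl(\frac{k-1}{r}\Bigr)^r\geq\frac{k-1}{r}\cdot rd.$$
The system of Theorem \ref{system} consists of $r\dim S_{2b-k}\leq r\dim S_{2b}$ equations. Using $2b+r\leq 2rk$ and the inequality $\binom mr\leq(3m/r)^r$, we get
\begin{equation}\label{count}
r\dim S_{2b}\leq r\binom{2rk}{r}\leq r(6k)^r\leq r(12r)^r(rd)^{r/(r-1)}.
\end{equation}
The logarithm of the right hand side is
$$\ell+\frac{\ell}{r-1}+r\log r+O(r)=\ell+\bigl(\sqrt2+o(1)\bigr)\sqrt{\ell\log\ell},$$
which finishes the proof.
\end{proof}

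\subsection*{Equations of logarithmic degree.}
If higher degrees are allowed, it is cheaper to replace the functional $\mu$ by a collection of points.

\begin{proposition}\label{points}
Set $m:=bd+1$. The $rm$ equations $P_j(1,p_i)=0$, in the unknowns $P_1,\ldots,P_r\in S_k$ and $p_1,\ldots,p_m\in\Aff^r$, form a presentation of $\cM_g$ by polynomials of degree $k+1$.
\end{proposition}

\begin{proof}
Let $Z$ be the scheme defined by these equations. Let $\cY$ be the variety of tuples $(C,P,p_1,\ldots,p_m)$, where $(C,P)\in\cP$ and the $p_i$ are distinct points of $C\cap\Aff^r$. It is irreducible of dimension $\dim\cP+m$, dominates $\cM_g$, and maps injectively to $Z$.

We view forms as polynomials on $\Aff^r$. At a point of the image of $\cY$, a tangent vector $(Q,u_1,\ldots,u_m)$ to $Z$ satisfies
$$Q_j(p_i)+(dP_j)_{p_i}(u_i)=0\quad\mbox{for all } i \mbox{ and } j.$$
Since $\sum_jA_j\,dP_j$ vanishes along $C$, the form $\sum_jA_jQ_j$ of degree $b$ vanishes at the $bd+1$ points $p_i$, hence on all of $C$. So $Q\in T$. If $Q=0$, then by (iii) each $u_i$ is tangent to $C$. The tangent space thus has dimension at most $\dim T+m\leq\dim\cY$, and Lemma \ref{component} applies.
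\end{proof}

\begin{proof}[Proof of Theorem \ref{degree} (b)]
Take $r:=\lfloor\log_2g\rfloor-2$ and $k:=r+1$, so that $b=r^2-1$. For large $g$ we have
$$\binom{2r}{r}\geq\frac{4^r}{2r+1}\geq\frac{g^2}{64(2r+1)}\geq r(g+r),$$
which is (\ref{num}). Proposition \ref{points} gives a presentation by equations of degree $r+2=\lfloor\log_2g\rfloor$. Their number is at most $r^3(g+r)$, and this is at most $g(\log_2g)^3$ for large $g$.
\end{proof}

\section{Further applications}

\subsection*{The number of multiplications.}
A standard measure of the cost of a polynomial system, which makes no reference to degrees, is the number of multiplications in a straight-line program evaluating it. Additions and multiplications by complex constants are not counted (cf. \cite{St}). We denote by $L(g)$ the least cost of a presentation of $\cM_g$, with any number of equations of any degrees.

\begin{proposition}
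Both inequalities of Theorem \ref{main} hold with $L(g)$ in the place of $q(\cM_g)$.
\end{proposition}

\begin{proof}
Given a program with inputs $x$ and $t$ multiplications, we introduce a new unknown $y_i$ for the result of the $i$-th multiplication. It satisfies an equation $y_i=\alpha_i\beta_i$, where $\alpha_i$ and $\beta_i$ are affine-linear in $x,y_1,\ldots,y_{i-1}$. The outputs are affine-linear in $x$ and $y$, so their vanishing defines an affine subspace. The zero set of the original system is isomorphic to the zero set of $t$ quadrics in this subspace. Hence $q(\cM_g)\leq L(g)$.

For the upper bound we fix points $z_i\in\CC^{r+1}$ whose evaluations form a basis of $S_{2b}^\vee$, and we write $\mu=\sum_ic_i\,\mathrm{ev}_{z_i}$. Each equation of Theorem \ref{system} is then a linear combination, with constant coefficients, of the $r\dim S_{2b}$ products $c_i\cdot P_j(z_i)$. We conclude by (\ref{count}).
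\end{proof}

\subsection*{Systems with few equations.}
At the other extreme, Theorem \ref{volume} bounds the degrees when the number of equations is small.

\begin{proposition}
There is a constant $c>0$ with the following property. If $g\geq 56$ and $\cM_g$ has a presentation by $s\leq g/\log g$ polynomials of degree at most $e$, then $se\geq c\,g^{5/3}$. In particular, a hypersurface of any dimension which dominates $\cM_g$ has degree at least $c\,g^{5/3}$.
\end{proposition}

\begin{proof}
We have $s\geq 1$, so we may assume that $e\leq g^2$. Then $s\log e\leq 2g$, and Theorem \ref{volume} together with Proposition \ref{volmg} gives $3g\log(se)\geq 5g\log g-(C_0+2)g$.
\end{proof}

\begin{question}
Is $q(\cM_g)$ bounded by $g$ times a fixed power of $\log g$?
\end{question}

\begin{thebibliography}{BDELU}

\bibitem[BG]{BG} B. Bakker and S. Grushevsky, \emph{The asymptotic slopes of $\mm_g$ and $\overline{\mathcal A}_g$}, arXiv:2612.02343.

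\bibitem[BE]{BE} E. Ballico and Ph. Ellia, \emph{The maximal rank conjecture for nonspecial curves in $\PP^n$}, Math. Z. 196 (1987), 355--367.

\bibitem[BDELU]{BDELU} F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld and B. Ullery, \emph{Measures of irrationality for hypersurfaces of large degree}, Compositio Math. 153 (2017), 2368--2393.

\bibitem[CH]{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

\bibitem[Co]{Co} J.-M. Couveignes, \emph{Short models of global fields}, arXiv:2011.01759.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq 23$}, Invent. Math. 90 (1987), 359--387.

\bibitem[EV]{EV} J. Ellenberg and A. Venkatesh, \emph{The number of extensions of a number field with fixed degree and bounded discriminant}, Ann. of Math. 163 (2006), 723--741.

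\bibitem[F1]{F1} G. Farkas, \emph{The covering genus of the moduli space of curves}, arXiv:2612.11623.

\bibitem[F2]{F2} G. Farkas, \emph{Non-abelian Brill--Noether divisors and the Kodaira dimension of $\mm_{19}$ and $\mm_{20}$}, arXiv:2612.45211.

\bibitem[FJP]{FJP} G. Farkas, D. Jensen and S. Payne, \emph{The Kodaira dimensions of $\mm_{22}$ and $\mm_{23}$}, arXiv:2005.00622.

\bibitem[HM]{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.

\bibitem[IK]{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[L]{L} E. Larson, \emph{The maximal rank conjecture}, arXiv:1711.04906.

\bibitem[MZ]{MZ} M. Mirzakhani and P. Zograf, \emph{Towards large genus asymptotics of intersection numbers on moduli spaces of curves}, Geom. Funct. Anal. 25 (2015), 1258--1289.

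\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974), 271--302.

\bibitem[ST]{ST} G. Schumacher and S. Trapani, \emph{Estimates of Weil--Petersson volumes via effective divisors}, Comm. Math. Phys. 222 (2001), 1--7.

\bibitem[St]{St} V. Strassen, \emph{Die Berechnungskomplexit\"at von elementarsymmetrischen Funktionen und von Interpolationskoeffizienten}, Numer. Math. 20 (1973), 238--251.

\bibitem[T]{T} S. Takayama, \emph{On the invariance and the lower semi-continuity of plurigenera of algebraic varieties}, J. Algebraic Geom. 16 (2007), 1--18.

\bibitem[V]{V} A. Verra, \emph{The unirationality of the moduli spaces of curves of genus $14$ or lower}, Compositio Math. 141 (2005), 1425--1444.

\bibitem[W]{W} S. Wolpert, \emph{On the homology of the moduli space of stable curves}, Ann. of Math. 118 (1983), 491--523.

\end{thebibliography}

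\end{document}
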